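\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of Convergence to Equilibrium\\[1mm]
in the Two-Temperature Problem\\[2mm] for the Wave Equation}
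\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider the wave equation in $\R^3$ whose random initial datum is mixing and has
different translation-invariant correlations in two half-spaces. We give a short
proof of the theorem of Dudnikova, Komech and Spohn on the convergence of the
distribution of the solution to a Gaussian measure. The `room-corridor' method and
the fourth moment estimates are replaced by one inequality: cutting the Kirchhoff
sphere of radius $t$ by a plane, and treating the pieces as independent, changes
the characteristic function by $O(1/t)$. The printed hypotheses of the theorem omit
a uniform integrability assumption, and we show by an example that the statement
is false without one. Our proof gives a necessary and sufficient condition, so it
covers every initial measure for which the statement is true. The condition holds,
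in particular, if the datum converges in law to space-homogeneous processes as
$x_3\to\pm\infty$.
\end{abstract}

\section{Introduction}

This paper deals with the long-time statistics of the Cauchy problem
\begin{equation}\label{we}
\ddot u(x,t)=\Delta u(x,t),\quad x\in\R^3,\qquad
u|_{t=0}=u_0,\quad \dot u|_{t=0}=v_0 .
\end{equation}
The datum $Y_0=(u_0,v_0)$ is random, with zero mean and weakly dependent distant
parts. In the half-spaces $\pm x_3>a$ its correlation functions are those of two
translation-invariant measures $\mu_\pm$. This models two heat reservoirs brought
into contact. Let $\mu_t$ be the distribution of
$Y(t)=(u(\cdot,t),\dot u(\cdot,t))$. The main result of Dudnikova, Komech and Spohn
\cite[Theorem 2.8]{DKS} is the weak convergence
\begin{equation}\label{conv}
\mu_t\rightharpoondown\mu_\infty,\qquad t\to\infty,
\end{equation}
to a Gaussian equilibrium measure with explicit correlation functions. Our aim is a
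short and self-contained proof.

The statement needs a correction. In the abstract of \cite{DKS} the random function
itself approaches homogeneous processes as $x_3\to\pm\infty$, but the formal
hypotheses {\bf S0}--{\bf S3} ask this only of its correlation functions.
{\it Under {\bf S0}--{\bf S3} alone the theorem is false}: Section \ref{sex} gives
a counterexample. The gap is in the cutoff at the start of \cite[Section 9]{DKS},
which needs the variables $|Y_0(x)|^2$ to be uniformly integrable. We prove that,
under {\bf S0}--{\bf S3}, the conclusions of the theorem are {\it equivalent} to a
condition of Lindeberg type. We check this condition both for the data described in
that abstract and for the data to which the cutoff applies.

We keep the three steps of \cite{DKS}.\\
{\bf I.} The mean local energy is bounded in time, which gives compactness.\\
{\bf II.} The variance of $\langle Y(t),\Psi\rangle$ converges for each test
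function $\Psi$.\\
{\bf III.} The variable $\langle Y(t),\Psi\rangle$ is asymptotically Gaussian.
\medskip

Steps {\bf I} and {\bf II} use the ideas of \cite{DKS}: the Kirchhoff formula, and
the flattening of large spheres into planes. Writing that formula in matrix form
and using an equal-area chart lets us treat all components at once.

The main simplification is in step {\bf III}, which takes up Sections 7--10 of
\cite{DKS}. Up to a small error, $\langle Y(t),\Psi\rangle$ is an integral
$X(S_t)$ over the sphere $S_t$ of radius $t$. To a partition of $S_t$ we assign the
product of the characteristic functions of the integrals over its pieces. We show
that cutting all the pieces by one plane changes this product by at most $C/t$. A
cubic grid with step $\ell$ has $O(t/\ell)$ planes meeting the sphere. Hence
\begin{equation}\label{key}
\Big|Ee^{iX(S_t)}-\prod_{\Si}Ee^{iX(\Si)}\Big|\le \frac C\ell,\qquad 1\le\ell\le t,
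\end{equation}
where $\Si$ runs over the cells of the grid. We can therefore keep $\ell$ fixed as
$t\to\infty$, and Taylor's formula finishes the proof. No corridors are removed, no
scales depend on $t$, and only second moments occur.

The paper is arranged as follows. Section 2 contains the statements and examples.
Steps {\bf I} and {\bf II} are done in Sections 3 and 4. The bound (\ref{key}) is
proved in Section 5, step {\bf III} is completed in Section 6, and Section 7
verifies the Lindeberg condition. Appendix A collects the identities for integrals
over planes. We do not revisit the applications to Gibbs measures and variable
coefficients given in \cite{DKS}.
\medskip

Let us comment on earlier work. For harmonic chains, limits of this kind go back to
\cite{SL,BPT}. The wave equation with translation-invariant correlations is treated
in \cite{DKRS}, and the two-temperature problem for the Klein--Gordon equation in
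\cite{DK}. Both papers, like \cite{DKS}, rely on Bernstein's rooms and corridors.
The plan of comparing a characteristic function with a product over adjacent blocks
of fixed size is due to Newman \cite{N}, who used it for associated variables; see
\cite{AO} for an extension to Lipschitz covariance bounds. Estimate (\ref{key}) is
an analogue of Newman's inequality, obtained here from mixing. Its proof telescopes
an exponential according to distance, a device familiar from Tikhomirov's method
\cite{T}. The necessity of the Lindeberg condition follows Feller's classical
argument. A general Lindeberg theorem for non-stationary mixing fields is proved by
Bradley and Tone \cite{BT}. It needs no mixing rate, but it assumes that an
interlaced maximal correlation coefficient is less than one, and its proof uses
Rosenthal's inequality and a central limit theorem of Peligrad. None of these
results is used below.

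\section{Main results}

\subsection{Notations}

The phase space is $\cH=H^1_{\rm loc}(\R^3)\oplus L^2_{\rm loc}(\R^3)$. It consists
of real pairs $Y=(Y^0,Y^1)=(u,v)$ and has the seminorms
$$
\|Y\|_R^2=\int_{|x|<R}\big(|u|^2+|\nabla u|^2+|v|^2\big)\,dx,\qquad R>0 .
$$
Put $\cH^{-\ve}=H^{1-\ve}_{\rm loc}\oplus H^{-\ve}_{\rm loc}$,
$D=C_0^\infty(\R^3)$ and $\cD=D\oplus D$. The brackets
$\langle\cdot,\cdot\rangle$ denote the pairing of distributions with real test
functions. Problem (\ref{we}) defines a group $U(t)$ of continuous operators in
$\cH$. Their adjoints $U'(t)$ preserve $\cD$, because the speed of propagation is
finite.

Let $S_t=\{z:|z|=t\}$, let $|\Si|$ be the area of a Borel set $\Si\subset S_t$, and
let $d\om$ be the area element of $S_1$. For $\om\in S_1$ set
$$
\pa_\om=\om\cdot\nabla,\qquad
A_\om=\begin{pmatrix}\pa_\om&1\\ \Delta&\pa_\om\end{pmatrix}.
$$
For smooth data, Kirchhoff's formula applied to the solutions $u$ and $\dot u$
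reads
\begin{equation}\label{kir}
Y(x,t)=\frac1{4\pi t}\int_{S_t}\big(A_\om Y_0+t^{-1}Y_0\big)(x+z)\,dS(z),
\qquad \om=\frac z{|z|}.
\end{equation}
By density it holds for all $Y_0\in\cH$ after pairing with a test function.

\subsection{Random solution. Convergence to equilibrium}

Let $Y_0$ be a random element of $\cH$ with distribution $\mu_0$, and let $\mu_t$
be the distribution of $Y(t)=U(t)Y_0$. We write
$\hat\mu_t(\Psi)=Ee^{i\langle Y(t),\Psi\rangle}$ for $\Psi\in\cD$. The correlation
functions $Q_0^{ij}(x,y)=E\,Y_0^i(x)Y_0^j(y)$ are the kernels of the forms
$E\langle Y_0^i,\psi\rangle\langle Y_0^j,\psi'\rangle$ on $D$. Convergence
(\ref{conv}) in $\cH^{-\ve}$ means convergence of the integrals of all bounded
continuous functions on $\cH^{-\ve}$.

For $\Psi\in\cD$ and $z=|z|\om\neq0$ define
$\xi_\Psi(z)=\langle Y_0(\cdot+z),\Psi\rangle$ and
\begin{align}
\eta(z)&=\langle (A_\om Y_0)(\cdot+z),\Psi\rangle\nonumber\\
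&=\langle v_0(\cdot+z),\Psi^0-\pa_\om\Psi^1\rangle
+\langle\nabla u_0(\cdot+z),\om\Psi^0-\nabla\Psi^1\rangle .\label{eta}
\end{align}
Then (\ref{kir}) becomes
\begin{equation}\label{rep}
\langle Y(t),\Psi\rangle=X(S_t)+\frac1{4\pi t^2}\int_{S_t}\xi_\Psi\,dS,
\qquad\text{where}\quad X(\Si):=\frac1{4\pi t}\int_\Si\eta\,dS .
\end{equation}

\subsection{Mixing condition}

For an open set $O\subset\R^3$, let $\sigma_1(O)$ be the $\sigma$-algebra generated
by the functionals $\langle\pa_ju,\psi\rangle$ and $\langle v,\psi\rangle$ with
$\psi\in D$, $\supp\psi\subset O$. Adding the functionals $\langle u,\psi\rangle$
gives $\sigma_0(O)$. The Ibragimov--Linnik coefficients are
$$
\phi_{d_1,d_2}(r)=\sup\frac{|\mu_0(A\cap B)-\mu_0(A)\mu_0(B)|}{\mu_0(B)},
\qquad d_1,d_2=0,1.
$$
The supremum is over open sets $O,O'$ at distance at least $r$ and events
$A\in\sigma_{d_1}(O)$, $B\in\sigma_{d_2}(O')$ with $\mu_0(B)>0$.

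\subsection{Main theorem}

Let $\nu_0,\nu_1,\nu_2$ be continuous nonincreasing nonnegative functions on
$[0,\infty)$ with
\begin{equation}\label{nu}
\int_0^\infty(1+r)^{d-1}\nu_d(r)\,dr<\infty,\qquad d=0,1,2 .
\end{equation}
Adding $e^{-r}$, we may assume them positive. We write $\nu=\nu_2$. By
monotonicity, $\nu_0(r)$, $r\nu_1(r)$ and $r\nu_2(r)$ tend to zero at infinity. The
hypotheses of \cite{DKS} are the following.
\medskip\\
{\bf S0} $EY_0=0$.
\smallskip\\
{\bf S1} For some $a>0$, $Q_0^{ij}(x,y)=q_\pm^{ij}(x-y)$ whenever $\pm x_3>a$ and
$\pm y_3>a$. Here $q^{ij}_\pm$ are the correlation functions of
translation-invariant measures $\mu_\pm$ on $\cH$ with zero mean.
\smallskip\\
{\bf S2} If $d=i+j+|\alpha|+|\beta|\le4$, then
$\pa_x^\alpha\pa_y^\beta Q_0^{ij}$ is continuous and
$$|\pa_x^\alpha\pa_y^\beta Q_0^{ij}(x,y)|\le C\nu_{\min(d,2)}(|x-y|).$$
{\bf S3} $\phi_{d_1,d_2}(r)\le C\nu^2_{d_1+d_2}(r)$ for $d_1,d_2=0,1$.
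\medskip

Let $\Pi_\ell$ be the partition of $S_t$ by the cubes $\ell(n+[0,1)^3)$,
$n\in\Z^3$. We introduce two more conditions. The first is uniform integrability
at infinity, and the second is a Lindeberg condition.
\medskip\\
{\bf S4} For every $\Psi\in\cD$,
$$\lim_{b\to\infty}\ \lim_{h\to\infty}\ \sup_{|z_3|>h}
E\big[\xi_\Psi(z)^2;\,|\xi_\Psi(z)|>b\big]=0 .$$
{\bf L} For every $\Psi\in\cD$,
\begin{equation}\label{L}
\lim_{\ell\to\infty}\ \limsup_{t\to\infty}\sum_{\Si\in\Pi_\ell}
E\big[X(\Si)^2;\,|X(\Si)|>\delta\big]=0\qquad\text{for all }\delta>0 .
\end{equation}

To describe the limit, put $\cE(x)=-1/(4\pi|x|)$ and
$$
f_\pm=q_\pm^{11}-\Delta q_\pm^{00},\qquad g_\pm=q_\pm^{01}-q_\pm^{10}.
$$
Define the matrix $q_\infty$ by
\begin{equation}\label{qinf}
\begin{aligned}
q_\infty^{00}&=\tfrac14\big[q_+^{00}+q_-^{00}-\cE*(q_+^{11}+q_-^{11})
+P*(g_+-g_-)\big],\\
q_\infty^{10}=-q_\infty^{01}&=\tfrac14\big[-(g_++g_-)+P*(f_+-f_-)\big],\\
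q_\infty^{11}&=\tfrac14\big[f_++f_--P*\Delta(g_+-g_-)\big].
\end{aligned}
\end{equation}
These are the formulas of \cite{DKS}. As there, the convolution with $P$ is defined
by $P*h=4\cP h$, where
\begin{equation}\label{P}
\cP h(x)=\frac1{16\pi^2}\int_{\om_3>0}d\om\int_{\om^\perp}\pa_\om h(x+p)\,dp .
\end{equation}
The integral converges if $|\nabla h(x)|\le C\nu(|x|)$. On $D$ this convolution is
the Fourier multiplier $-i\sgn k_3/|k|$; see Appendix A. Set
$$
\cQ_\infty(\Psi,\Psi)=\sum_{i,j=0,1}\iint q_\infty^{ij}(x-y)\Psi^i(x)\Psi^j(y)\,dx\,dy .
$$

\begin{theorem}\label{main}
Let {\bf S0}--{\bf S3} hold. Then the following three assertions together are
equivalent to {\bf L}. In particular, they are true under {\bf S4}.\\
i) The measures $\mu_t$ converge weakly in $\cH^{-\ve}$, for every $\ve>0$, to a
measure $\mu_\infty$.\\
ii) $\mu_\infty$ is a Gaussian measure on $\cH$, invariant under the group $U(t)$
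and under translations.\\
iii) $\hat\mu_\infty(\Psi)=\exp\{-\frac12\cQ_\infty(\Psi,\Psi)\}$ for all
$\Psi\in\cD$.
\end{theorem}

The theorem follows from three propositions, proved in Sections 3, 6 and 7
respectively. In all of them {\bf S0}--{\bf S3} are assumed.

\begin{pro}\label{pc}
For every $\ve>0$ the family $\{\mu_t,\ t\ge1\}$ is relatively weakly compact in
$\cH^{-\ve}$, and its limit points are concentrated on $\cH$.
\end{pro}

\begin{pro}\label{pch}
Let $\Psi\in\cD$. Then
$\hat\mu_t(\Psi)\to\exp\{-\frac12\cQ_\infty(\Psi,\Psi)\}$ as $t\to\infty$ if and
only if (\ref{L}) holds.
\end{pro}

\begin{pro}\label{pl}
{\bf S4} implies {\bf L}.
\end{pro}

\noindent{\bf Proof of Theorem \ref{main}.}
Assume {\bf L}. By Propositions \ref{pc} and \ref{pch}, every sequence
$t_n\to\infty$ has a subsequence along which $\mu_t$ converges to a measure on
$\cH$ with the characteristic functional in iii). That functional determines the
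measure, since the maps $\langle\cdot,\Psi\rangle$ generate the Borel
$\sigma$-algebra. This proves i) and iii), and shows that $\mu_\infty$ is Gaussian.
It is translation-invariant because the kernel of $\cQ_\infty$ depends only on
$x-y$. Letting $t\to\infty$ in $\hat\mu_{t+s}(\Psi)=\hat\mu_t(U'(s)\Psi)$ gives
invariance under $U(s)$. Conversely, i) and iii) imply the convergence in
Proposition \ref{pch}, and hence {\bf L}. The claim about {\bf S4} is Proposition
\ref{pl}.\epf

\subsection{Examples}\label{sex}

\subsubsection{Asymptotically homogeneous data}
Suppose that, as $z_3\to\pm\infty$, each $\xi_\Psi(z)$ converges in law, uniformly
in $z_1,z_2$, to the variable $\langle Y,\Psi\rangle$ under $\mu_\pm$. This is so,
for instance, if $\mu_0$ agrees with $\mu_\pm$ in the half-spaces $\pm x_3>a$. By
{\bf S1} the second moments converge as well. Convergence in law together with
convergence of second moments gives uniform integrability of the squares along
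every sequence with $z_3\to\pm\infty$. Hence {\bf S4} holds.

\subsubsection{Uniformly integrable data}
Suppose that the variables $|Y_0(x)|^2$, $x\in\R^3$, are uniformly integrable, as
the cutoff in \cite{DKS} requires. Normalize $\int|\Psi|\,dx=1$. By Jensen's
inequality,
$$
E\big[\xi_\Psi^2;\,|\xi_\Psi|>2b\big]\le4E(|\xi_\Psi|-b)_+^2
\le4\sup_xE(|Y_0(x)|-b)_+^2\to0,\qquad b\to\infty .
$$
So {\bf S4} holds. This covers data with a bounded moment of order greater than
two, and in particular the Gaussian and non-Gaussian examples of
\cite[Section 2.5]{DKS}.

\subsubsection{Conditions S0--S3 are not sufficient}
Take $\theta\in D$, $\theta\not\equiv0$, and put
$$
u_0=0,\qquad v_0(x)=\sum_{n\in\Z^3}s_n\,\theta(x-n-y_n).
$$
All the variables $s_n,y_n$ are independent. Each $y_n$ is uniform in $[0,1]^3$.
With $p_n=2^{-|n|}$, the variable $s_n$ takes each of the values $\pm p_n^{-1/2}$
with probability $p_n/2$, and is zero otherwise. Since $Es_n=0$ and $Es_n^2=1$, we
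have $EY_0=0$ and
$$
Q_0^{11}(x,y)=\int_{\R^3}\theta(x-z)\theta(y-z)\,dz=:q(x-y),
$$
while the other $Q_0^{ij}$ vanish. The function $q\in D$ is the correlation
function of white noise convolved with $\theta$. Also $\phi_{d_1,d_2}\le1$, and
$\phi_{d_1,d_2}(r)=0$ for $r>\operatorname{diam}\supp\theta+\sqrt3$. Thus
{\bf S0}--{\bf S3} hold with $\nu_d(r)=e^{-r}$, and (\ref{qinf}) gives
$q_\infty^{11}=q/2\not\equiv0$.

On the other hand, $\sum p_n<\infty$. By the Borel--Cantelli lemma, $Y_0$ has
compact support almost surely. Then (\ref{kir}) shows that $Y(t)$ vanishes on any
given ball for large $t$. Therefore $\mu_t$ converges to the point mass at zero,
and assertion iii) fails.

\section{Compactness of the family of measures}

From now on $t\ge1$. We use two classical facts about the sphere. The first is
Archimedes' theorem: the part of $S_t$ between parallel planes at distance $h$ has
area at most $2\pi th$, with equality if both planes meet $S_t$.

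The second is Lambert's equal-area chart at a point $t\om$. It is the map
\begin{equation}\label{chart}
p\mapsto t\om+p_t,\qquad
p_t=\sqrt{1-\frac{|p|^2}{4t^2}}\;p-\frac{|p|^2}{2t}\,\om,
\qquad p\in\om^\perp,\quad|p|<2t .
\end{equation}
One checks that $|p_t|=|p|$ and $|t\om+p_t|=t$. The map commutes with rotations
about $\om$. It sends the disc $|p|<r$ onto a cap of height $r^2/2t$, whose area is
$\pi r^2$. So it is an area-preserving map onto $S_t\setminus\{-t\om\}$.

Given $r_0>0$, put $\bar\nu_d(r)=\nu_d((r-2r_0)_+)$ and $\bar\nu=\bar\nu_2$. These
functions still satisfy (\ref{nu}). We say that $\pa^\alpha Y_0^i$ has {\it order}
$i+|\alpha|$.

\begin{lemma}\label{lvar}
Let $w=\pa^\alpha Y_0^i$ have order $m\le2$. Let $\psi\in D$ be supported in a ball
of radius $r_0$, and let $c(z)$ be a nonrandom Borel function with $|c|\le1$. Then,
for every Borel set $\Si\subset S_t$,
$$
E\Big|\int_\Si c(z)\langle w(\cdot+z),\psi\rangle\,dS(z)\Big|^2
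\le C(r_0)\,\|\psi\|_{L^1}^2\,|\Si|\cdot
\begin{cases}1,&m=1,2,\\ t^2\varkappa(t),&m=0,\end{cases}
$$
where $\varkappa(t)$ is bounded and tends to zero as $t\to\infty$.
\end{lemma}

\pf By {\bf S2}, the covariance of the integrands at $z$ and $z'$ is at most
$C\|\psi\|^2_{L^1}\bar\nu_d(|z-z'|)$ in modulus, where $d=\min(2m,2)$. In the chart
(\ref{chart}) at $z$,
$$
\int_{S_t}\bar\nu_d(|z-z'|)\,dS(z')=2\pi\int_0^{2t}r\,\bar\nu_d(r)\,dr .
$$
For $d=2$ this is bounded, by (\ref{nu}). For $d=0$ it is $o(t^2)$, since
$\bar\nu_0(r)\to0$. It remains to integrate over $z\in\Si$.\epf

The first component of $A_\om Y_0$ consists of terms of order 1, and the second of
terms of order 2. So the lemma and (\ref{rep}) give, for a fixed $\Psi\in\cD$,
\begin{gather}
EX(\Si)^2\le C|\Si|/t^2,\label{var}\\
E|\langle Y(t),\Psi\rangle-X(S_t)|^2\le C(\varkappa(t)+t^{-2})\to0,
\qquad t\to\infty.\label{neg}
\end{gather}

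\noindent{\bf Proof of Proposition \ref{pc}.}
Let $W$ be one of $u(\cdot,t)$, $\pa_ju(\cdot,t)$, $\dot u(\cdot,t)$. By
(\ref{kir}), $W$ is a finite sum of integrals over $S_t$ of terms of order at most
2. Each integral carries a factor $O(1/t)$, and the one of order 0 carries a factor
$O(1/t^2)$. Lemma \ref{lvar} gives $E\langle W,\psi\rangle^2\le C\|\psi\|_{L^1}^2$
for every $\psi\in D$ supported in a ball of radius 1, with $C$ independent of $t$
and of the ball. Take for $\psi$ a mollifier centred at $x$, integrate over
$|x|<R$, and let the mollifier shrink. By Fatou's lemma,
$$
\sup_{t\ge1}E\|Y(t)\|_R^2\le C_0R^3 .
$$
For $\delta>0$ put
$K=\{Y\in\cH:\|Y\|_R^2\le C_0R^32^R/\delta,\ R=1,2,\dots\}$. By Chebyshev's
inequality, $\mu_t(K)\ge1-\delta$. The set $K$ is compact in $\cH^{-\ve}$, by
Rellich's theorem and the weak lower semicontinuity of the seminorms. Prokhorov's
theorem gives the relative compactness. As $K$ is closed, every limit point also
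gives it mass at least $1-\delta$, and so is concentrated on $\cH$.\epf

\section{Convergence of correlation functions}

In the rest of the paper we fix $\Psi\in\cD$ and $r_0$ with
$\supp\Psi\subset\{|x|<r_0\}$. Constants may depend on $\Psi$.

\begin{lemma}\label{lcov}
$EX(S_t)^2\to\cQ_\infty(\Psi,\Psi)$ as $t\to\infty$.
\end{lemma}

\pf {\it Step 1.} Let $K_{\om,\om'}(x,y)$ be the correlation matrix of
$A_\om Y_0(x)$ and $A_{\om'}Y_0(y)$. Its entries are combinations of the
derivatives in {\bf S2} with $2\le d\le4$, with coefficients polynomial in
$\om,\om'$. We have
$EX(S_t)^2=\sum_{i,j}\iint J_t^{ij}(x,y)\Psi^i(x)\Psi^j(y)\,dx\,dy$, where, in the
chart (\ref{chart}),
$$
J_t(x,y)=\frac1{16\pi^2}\int_{S_1}d\om\int_{p\in\om^\perp,\ |p|<2t}
K_{\om,\,\om+p_t/t}(x+t\om,\,y+t\om+p_t)\,dp .
$$
For $|x|,|y|<r_0$ the integrand is bounded by $C\bar\nu(|p|)$, which is integrable
over the plane. Fix $p$ and $\om$ with $\pm\om_3>0$. Then $p_t\to p$, and for large
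$t$ both arguments lie in the half-space $\pm x_3>a$. By {\bf S1} the integrand
tends to $k_\om(x-y-p)$, where, with $q=q_\pm$,
\begin{align*}
k_\om^{00}&=q^{11}-\pa_\om^2q^{00}+\pa_\om(q^{01}-q^{10}),\\
k_\om^{10}&=\pa_\om(q^{11}-\Delta q^{00})+\Delta q^{01}-\pa_\om^2q^{10},\\
k_\om^{01}&=-\pa_\om(q^{11}-\Delta q^{00})-\pa_\om^2q^{01}+\Delta q^{10},\\
k_\om^{11}&=\Delta^2q^{00}-\pa_\om^2q^{11}-\pa_\om\Delta(q^{01}-q^{10}).
\end{align*}
By dominated convergence, $EX(S_t)^2$ tends to the quadratic form with kernel
$J(x-y)$, where
$$
J(x)=\frac1{16\pi^2}\int_{S_1}d\om\int_{\om^\perp}k_\om(x+p)\,dp .
$$

{\it Step 2.} It remains to see that $J=q_\infty$. By {\bf S1}, the functions
$q_\pm^{ij}$ inherit the bounds of {\bf S2}. Hence $q^{ij}_\pm$, $f_\pm$ and
$g_\pm$ satisfy the hypotheses of Lemma \ref{lrad} ii) in Appendix A. By that
lemma we may replace $\pa_\om^2$ by $\Delta$ in the plane integrals. This turns
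$k_\om^{00}$, $k_\om^{10}$, $k_\om^{01}$, $k_\om^{11}$ into
$$
f+\pa_\om g,\qquad\Delta g+\pa_\om f,\qquad-\Delta g-\pa_\om f,\qquad
-\Delta f-\pa_\om\Delta g .
$$
Let $\cR h$ be the right side of (\ref{P}) with $h$ in place of $\pa_\om h$. The
substitution $\om\to-\om$ in the lower hemisphere gives
\begin{align*}
J^{00}&=\cR(f_++f_-)+\cP(g_+-g_-),\\
J^{10}=-J^{01}&=\cR\Delta(g_++g_-)+\cP(f_+-f_-),\\
J^{11}&=-\cR\Delta(f_++f_-)-\cP\Delta(g_+-g_-).
\end{align*}
By Lemma \ref{lrad}, $\cR q^{11}_\pm=-\frac14\cE*q_\pm^{11}$, and
$\cR\Delta h=-\frac14h$ for $h=q^{00}_\pm,f_\pm,g_\pm$. This yields (\ref{qinf}).
Differentiating under the integrals also shows that
$q_\infty^{11}=-\Delta q_\infty^{00}$.\epf

\section{Cutting argument for the wave equation}

Mixing enters only through Ibragimov's covariance inequality \cite[Section 17.2]{IL}.
Let $\gamma,\gamma'$ be complex square-integrable variables, measurable with
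respect to $\sigma_1(O)$ and $\sigma_1(O')$, where
$\operatorname{dist}(O,O')\ge r\ge0$. Write
$\Cov(\gamma,\gamma')=E\gamma\gamma'-E\gamma\,E\gamma'$. Then
\begin{equation}\label{ibr}
|\Cov(\gamma,\gamma')|\le C\nu(r)\,\|\gamma\|_2\,\|\gamma'\|_2 .
\end{equation}
For $r=0$ this is the Cauchy--Schwarz inequality, as $\nu(0)>0$. We recall the proof
for $r>0$. It suffices to take $\gamma=\sum a_i1_{A_i}$ and
$\gamma'=\sum b_j1_{B_j}$, where $\{A_i\}$ and $\{B_j\}$ are finite partitions. Put
$d_{ij}=|\mu_0(A_i\cap B_j)-\mu_0(A_i)\mu_0(B_j)|$. Then
$\sum_jd_{ij}\le2\mu_0(A_i)$. Grouping the $A_i$ by the sign of the difference gives
$\sum_id_{ij}\le2\phi_{1,1}(r)\mu_0(B_j)$. By Cauchy--Schwarz,
$\sum|a_ib_j|d_{ij}\le2\phi_{1,1}^{1/2}(r)\|\gamma\|_2\|\gamma'\|_2$, and {\bf S3}
gives (\ref{ibr}).

For a finite Borel partition $\Pi$ of $S_t$ and $\lambda\in\R$, define
$$
F(\Pi)=\prod_{\Si\in\Pi}Ee^{i\lambda X(\Si)} .
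$$

\begin{lemma}\label{lcut}
Let $\Pi'$ be obtained from $\Pi$ by splitting every $\Si\in\Pi$ into
$\Si^+=\Si\cap\{z_j\ge s\}$ and $\Si^-=\Si\cap\{z_j<s\}$. Then
$$
|F(\Pi)-F(\Pi')|\le C\lambda^2/t,
$$
with $C$ independent of $\Pi$, $j$, $s$, $\lambda$ and $t$.
\end{lemma}

\pf All the factors have modulus at most 1. Therefore
\begin{equation}\label{sum}
|F(\Pi)-F(\Pi')|\le\sum_{\Si\in\Pi}
\big|\Cov\big(e^{i\lambda X(\Si^+)},e^{i\lambda X(\Si^-)}\big)\big| .
\end{equation}
Divide $\Si^\pm$ into the layers
$\Si_m^\pm=\{z\in\Si^\pm:m\le|z_j-s|<m+1\}$, $m=0,1,\dots$, and put
$$
Z_m^\pm=\sum_{l\ge m}X(\Si_l^\pm),\qquad
\gamma_m^\pm=e^{i\lambda Z_m^\pm}-e^{i\lambda Z_{m+1}^\pm}.
$$
Then $e^{i\lambda X(\Si^\pm)}=1+\sum_{m\ge0}\gamma_m^\pm$, and the sum is finite.

The terms $\gamma_m^\pm$ have two properties. First,
$|\gamma_m^\pm|\le|\lambda X(\Si_m^\pm)|$, so (\ref{var}) gives
$$
\|\gamma_m^\pm\|_2\le C|\lambda|\,t^{-1}|\Si_m^\pm|^{1/2}.
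$$
Second, by (\ref{eta}), $Z_m^\pm$ and $Z_{m+1}^\pm$ are pairings of
$(\nabla u_0,v_0)$ with test functions supported in the half-space
$O_m^\pm=\{x:\pm(x_j-s)>m-r_0\}$. So $\gamma_m^\pm$ is
$\sigma_1(O_m^\pm)$-measurable.

The distance between $O_m^+$ and $O_n^-$ is $(m+n-2r_0)_+$. Hence (\ref{ibr}) gives
$$
|\Cov(\gamma_m^+,\gamma_n^-)|\le C\lambda^2t^{-2}\,\bar\nu(m+n)\,
\big(|\Si_m^+|+|\Si_n^-|\big).
$$
For fixed $m$ and a fixed sign, the sets $\Si_m^\pm$, $\Si\in\Pi$, are disjoint and
lie in a slab of width 1. By Archimedes' theorem their total area is at most
$2\pi t$. So the right side of (\ref{sum}) is at most
$$
\frac{C\lambda^2}t\sum_{m,n\ge0}\bar\nu(m+n)
=\frac{C\lambda^2}t\sum_{k\ge0}(k+1)\,\bar\nu(k),
$$
and the last series converges by (\ref{nu}).\epf

\begin{cor}\label{cgrid}
For $1\le\ell\le t$ and $\lambda\in\R$,
\begin{gather}
\Big|Ee^{i\lambda X(S_t)}-\prod_{\Si\in\Pi_\ell}Ee^{i\lambda X(\Si)}\Big|
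\le\frac{C\lambda^2}\ell,\label{g1}\\
\Big|EX(S_t)^2-\sum_{\Si\in\Pi_\ell}EX(\Si)^2\Big|\le\frac C\ell.\label{g2}
\end{gather}
\end{cor}

\pf The partition $\Pi_\ell$ is obtained from $\{S_t\}$ by at most
$3(2t/\ell+1)\le9t/\ell$ cuts, which gives (\ref{g1}). The variables $X(\Si)$ are
centred by {\bf S0}. Dividing (\ref{g1}) by $\lambda^2$ and letting $\lambda\to0$
gives (\ref{g2}).\epf

\begin{remark}\rm
Condition {\bf S3} is used nowhere else. So in Theorem \ref{main} it may be
replaced by the maximal correlation bound (\ref{ibr}) for pairs of half-spaces
bounded by parallel coordinate planes.
\end{remark}

\section{Convergence of characteristic functionals}

\noindent{\bf Proof of Proposition \ref{pch}.}
Fix $\ell\ge1$. Sums and products below run over $\Si\in\Pi_\ell$. A cell has
diameter at most $\sqrt3\,\ell$, so $|\Si|\le3\pi\ell^2$ by (\ref{chart}). Put
$w_\Si=Ee^{iX(\Si)}-1$. Since $EX(\Si)=0$, we have $|w_\Si|\le\frac12EX(\Si)^2$.
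By (\ref{var}),
$$
\max|w_\Si|\le C\ell^2/t^2,\qquad\sum|w_\Si|\le\sum EX(\Si)^2\le C .
$$
Moreover $|1+w_\Si|\le1$, and so $\operatorname{Re}w_\Si\le0$. Consequently
\begin{equation}\label{exp}
\Big|\prod(1+w_\Si)-\exp\sum w_\Si\Big|\le\sum|1+w_\Si-e^{w_\Si}|
\le\sum|w_\Si|^2\le C\ell^2/t^2 .
\end{equation}
With $\Theta(x)=e^{ix}-1-ix+x^2/2$ we can write
$$
\sum w_\Si=-\frac12\sum EX(\Si)^2+\rho_{t,\ell},\qquad
\rho_{t,\ell}:=\sum E\,\Theta(X(\Si)),\qquad|\rho_{t,\ell}|\le C .
$$
Combining (\ref{neg}), (\ref{g1}), (\ref{exp}), (\ref{g2}) and Lemma \ref{lcov}, we
obtain
\begin{equation}\label{fin}
\limsup_{t\to\infty}\Big|\hat\mu_t(\Psi)
-e^{-\frac12\cQ_\infty(\Psi,\Psi)}\,e^{\rho_{t,\ell}}\Big|\le\frac C\ell .
\end{equation}

Suppose that (\ref{L}) holds. Since
$|\Theta(x)|\le\min(|x|^3,x^2)\le\delta x^2+x^21_{|x|>\delta}$ for every
$\delta>0$, we get $\lim_{\ell}\limsup_t|\rho_{t,\ell}|=0$. Letting $\ell\to\infty$
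in (\ref{fin}) proves the convergence of $\hat\mu_t(\Psi)$.

Conversely, suppose that
$\hat\mu_t(\Psi)\to e^{-\frac12\cQ_\infty(\Psi,\Psi)}$. Since
$\operatorname{Re}\rho\le|e^\rho|-1\le|e^\rho-1|$, (\ref{fin}) gives
$\limsup_t\operatorname{Re}\rho_{t,\ell}\le C/\ell$. But
$$
\operatorname{Re}\Theta(x)=\frac{x^2}2-2\sin^2\frac x2\ge c_\delta\,x^21_{|x|>\delta}
$$
with some $c_\delta>0$. This gives (\ref{L}).\epf

\section{The Lindeberg condition}

\noindent{\bf Proof of Proposition \ref{pl}.}
Moving the derivatives in (\ref{eta}) onto $\Psi$, we get
$\eta=\xi_{\Phi_0}+\sum_{j=1}^3\om_j\xi_{\Phi_j}$, where
$\Phi_0=(\Delta\Psi^1,\Psi^0)$ and $\Phi_j=-\pa_j\Psi$. Hence
$|\eta|\le4\max_j|\xi_{\Phi_j}|$, and
$$
T_b(z):=E\big[\eta(z)^2;\,|\eta(z)|>b\big]
\le16\sum_{j=0}^3E\big[\xi_{\Phi_j}(z)^2;\,|\xi_{\Phi_j}(z)|>b/4\big].
$$
The function $T_b$ is bounded by {\bf S2}. By Fatou's lemma and {\bf S4},
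\begin{equation}\label{tail}
\lim_{b\to\infty}\ \limsup_{t\to\infty}\int_{S_1}T_b(t\om)\,d\om=0 .
\end{equation}

Fix $\ell$, $\delta$ and $b$. For $\Si\in\Pi_\ell$, the points where $|\eta|\le b$
contribute at most $b|\Si|/(4\pi t)\le b\ell^2/t$ to $|X(\Si)|$. For large $t$ this
is less than $\delta/2$. Then, on the event $|X(\Si)|>\delta$, the other points
contribute at least $|X(\Si)|/2$. By Cauchy--Schwarz, on that event
$$
X(\Si)^2\le\frac{4|\Si|}{(4\pi t)^2}\int_\Si\eta^2\,1_{|\eta|>b}\,dS .
$$
Take expectations and sum over the cells:
$$
\sum_{\Si\in\Pi_\ell}E\big[X(\Si)^2;\,|X(\Si)|>\delta\big]
\le C\ell^2\int_{S_1}T_b(t\om)\,d\om .
$$
The left side does not depend on $b$. By (\ref{tail}) it tends to zero as
$t\to\infty$, for every fixed $\ell$. This proves {\bf L}, and completes the proof
of Theorem \ref{main}.\epf

\appendix
\section*{Appendix A. Radon transform}
\setcounter{section}{1}\setcounter{theorem}{0}

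Recall that
$\cR h(x)=(16\pi^2)^{-1}\int_{\om_3>0}d\om\int_{\om^\perp}h(x+p)\,dp$.

\begin{lemma}\label{lrad}
i) If $h$ is continuous and $|h(x)|\le C\nu(|x|)$, then $\cR h=-\frac14\cE*h$.\\
ii) Let $h\in C^2$, let $|h(x)|+|x||\nabla h(x)|\to0$ as $|x|\to\infty$, and let
the second derivatives of $h$ be bounded by $C\nu(|x|)$. Then
$$
\cR\Delta h=-\tfrac14h,\qquad
\int_{\om^\perp}\pa_\om^2h(x+p)\,dp=\int_{\om^\perp}\Delta h(x+p)\,dp .
$$
\end{lemma}

\pf i) Integrate the area measure of $\om^\perp$ over $\om_3>0$. The result is half
of the same integral over $S_1$, so it is a rotation-invariant measure on $\R^3$.
It gives the ball of radius $r$ the mass $2\pi\cdot\pi r^2$. Therefore it equals
$\pi\,dy/|y|$, which is the claim.

ii) Green's formula reads
$$
h(x)=\int_{|y|<r}\cE(y)\Delta h(x+y)\,dy
+\frac1{4\pi r^2}\int_{|y|=r}\big(h(x+y)+y\cdot\nabla h(x+y)\big)\,dS(y).
$$
Letting $r\to\infty$ gives $\cE*\Delta h=h$, and i) gives the first identity. Next,
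$\Delta-\pa_\om^2$ is the Laplacian along the plane $\om^\perp$. The integral of
$(\Delta-\pa_\om^2)h(x+p)$ over the disc $|p|<r$ is a flux through its boundary.
This flux is at most $2\pi r\max_{|p|=r}|\nabla h(x+p)|$, which tends to zero.\epf

Finally, we compare (\ref{P}) with the Fourier description of $P$ in \cite{DKS}.
Let $h\in D$ and $\hat h(k)=\int e^{ik\cdot x}h(x)\,dx$. One-dimensional Fourier
inversion gives
$$
\int_{\om^\perp}\pa_\om h(x+p)\,dp
=\frac1{2\pi}\int_\R(-is)\,e^{-is\om\cdot x}\,\hat h(s\om)\,ds .
$$
Put $k=s\om$ with $\om_3>0$. Then $dk=s^2\,ds\,d\om$ and $1/s=\sgn k_3/|k|$, so
$$
4\cP h(x)=\frac1{(2\pi)^3}\int e^{-ik\cdot x}\,\frac{-i\sgn k_3}{|k|}\,\hat h(k)\,dk .
$$

\end{document}
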